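\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\fun}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}

\begin{document}
\title{Cyclic formality from one odd variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the cyclic formality theorem from Kontsevich's ordinary formality morphism by adjoining one odd variable.
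\end{abstract}
\maketitle

\section{Introduction}
For a smooth manifold $M$, write $T=T_{poly}(M)$ for the polyvector fields and $D=D_{poly}(M)$ for the polydifferential Hochschild cochains of $A=C^\infty(M)$. After a shift of degrees by one, the Schouten and Gerstenhaber brackets make them differential graded Lie algebras (dglas). The main result of \cite{K} compares the two.

\begin{thm}[Kontsevich]
\label{thm:kontsevich}
The dglas $(T,0)$ and $(D,d_H)$ are $L_\infty$-quasi-isomorphic.
\end{thm}

A volume form $\omega$ adds structure to both sides. On $T$ it gives the divergence $\dv=\dv_\omega$, a derivation of the bracket with square zero. On cochains with $n$ arguments it gives an operator $\sigma$ with $\sigma^{n+1}=1$, determined by
\[
\int_M a_0\,(\sigma\phi)(a_1,\dots,a_n)\,\omega=(-1)^n\int_M a_1\,\phi(a_2,\dots,a_n,a_0)\,\omega
\]
for $a_i$ of compact support. Its invariants form a sub-dgla $D^\sigma\subset D$. The following statement was conjectured by Kontsevich (see \cite{Sh}) and proved in \cite{WC}. We give a simpler proof.

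\begin{thm}[Cyclic formality; Willwacher--Calaque]
\label{thm:cyc}
For every oriented manifold $M$ and every volume form $\omega$ on it, there exists an $L_\infty$-quasi-isomorphism
\[
(T[u],\,u\dv_\omega,\,[\cdot,\cdot]_S)\longrightarrow (D^\sigma,\,d_H,\,[\cdot,\cdot]_G),
\]
where $u$ is a variable of degree $2$.
\end{thm}

Felder and Shoikhet \cite{FS} observed that Kontsevich's morphism sends divergence free polyvector fields to cyclic cochains. This restriction fails to be a quasi-isomorphism, because $\dv$ has cohomology. Our idea is to pass to a setting in which the divergence is exact.

Adjoin to $A$ a variable $\theta$ of degree $-1$, and call the resulting grading the weight. Let $P$ be the space of polyvector fields of $A[\theta]$ of weight $\geq0$, let $\Delta$ be the divergence on $P$, and let $K=\ker\Delta$. Let $C$ be the space of cyclic cochains of $A[\theta]$ of weight $\geq 0$. All three carry the differential $\delta=[\p_\theta,\cdot\,]$. The proof is the chain
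\begin{equation}
\label{eq:chain}
(T[u],u\dv)\hookrightarrow (P[u],\delta+u\Delta)\hookleftarrow (K,\delta)
\rightsquigarrow (C,d_H+\delta)\hookleftarrow (D^\sigma,d_H).
\end{equation}

\begin{prop}
\label{prop:incl}
For every $(M,\omega)$, the three inclusions in \eqref{eq:chain} are quasi-isomorphisms of dglas.
\end{prop}

\begin{thm}
\label{thm:local}
Let $M=\R^d$ with a constant volume form. Then Kontsevich's morphism for $A[\theta]$ restricts to an $L_\infty$-quasi-isomorphism $(K,\delta)\to(C,d_H+\delta)$.
\end{thm}

These two statements give Theorem \ref{thm:cyc} on $\R^d$. For general $M$, the remaining arrow is globalized by the usual twisting argument.

The proof in \cite{WC} constructs a new morphism out of graphs with tadpoles and two new differential forms on configuration spaces. It analyses these forms on the boundary strata, derives new quadratic relations from Stokes' theorem, and matches them, with signs, to the $L_\infty$-relations. The quasi-isomorphism property is then taken from Shoikhet's cyclic Hochschild--Kostant--Rosenberg (HKR) theorem \cite{Sh}. The operadic construction of Campos and Ward \cite{CW}, which extends the theorem to gravity algebras, also uses integrals indexed by graphs with tadpoles.

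Here there are no new integrals and no boundary strata, no $L_\infty$-relation has to be checked, and the cyclic HKR theorem is not used. The one deep input is the local form of Theorem \ref{thm:kontsevich}, recalled as Theorem \ref{thm:input}. It has the same graphs and integrals for graded spaces as for ordinary ones, and it involves no volume form and no cyclic action. In exchange, \eqref{eq:chain} is a zigzag: we obtain all of Theorem \ref{thm:cyc}, but not the particular graph formulas of \cite{Sh,WC}.

\subsection{Structure of the paper}
Section \ref{sec:odd} defines $P$, $K$ and $C$, and Section \ref{sec:incl} proves Proposition \ref{prop:incl}. Section \ref{sec:kont} states what we need about Kontsevich's morphism. Theorem \ref{thm:local} is proved in Section \ref{sec:local} and Theorem \ref{thm:cyc} in Section \ref{sec:global}.

\subsection{Acknowledgements}
Several ingredients are borrowed. The argument of Section \ref{sec:cyclic} is that of Felder and Shoikhet \cite{FS}, written in the graded formalism of Cattaneo and Felder \cite{CF}. The algebra $A[\theta]$ is a local version of the shifted extension $A\oplus A^*$ from the theory of pre-Calabi--Yau algebras, and $C$ is the corresponding version of their necklace Lie algebra \cite{KTV,Y}. The retraction in Lemma \ref{lem:R} is an instance of the Euler homotopy of noncommutative geometry \cite{K2}. Comparing $\ker\Delta$ with $P[u]$ is a standard device for mixed complexes, used for operads in \cite[Section 1]{CW}. The globalization follows \cite{K,Do}, with volume preserving charts as in \cite{FS}. What appears to be new is the reduction \eqref{eq:chain} of cyclic formality to ordinary formality.

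\section{Hochschild and Cyclic Cochains with an Odd Variable}
\label{sec:odd}
Let $d=\dim M$ and $\hA=A[\theta]=A\oplus\theta A$, where $\theta$ has \emph{weight} $-1$. A homogeneous polyvector field or cochain of $\hA$ has an \emph{arity} $n$, its number of arguments, and a weight $k$. We write them as an upper and a lower index. Its \emph{degree} is $n+k$, and its degree as an element of a dgla is $n+k-1$.

A formula with arguments $a_i\in\hA$ stands for an identity between compositions of graded linear maps. Thus the Koszul signs due to the weights of the $a_i$ are understood. All other signs are displayed.

\subsection{Polyvector fields}
The polyvector fields of $\hA$ form the algebra $\hT=T[\theta,v]$, graded commutative with respect to the degree. The generator $v$ represents the vector field $\p_\theta$. It has arity $1$ and weight $1$, so it is even.

In coordinates with $\omega=\dd x^1\wedge\dots\wedge\dd x^d$, let $\xi_r\in T$ represent $\p/\p x^r$. Then $\dv=\sum_r\p_{x^r}\p_{\xi_r}$, all derivatives acting from the left. (The opposite sign convention amounts to $u\mapsto-u$.) The divergence on $\hT$ is
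\[
\Delta=\dv-\,\p_\theta\p_v .
\]
It preserves the weight, has square zero, and generates the Schouten bracket:
\[
[\alpha,\beta]_S=(-1)^{|\alpha|-1}\bigl(\Delta(\alpha\beta)-(\Delta\alpha)\beta-(-1)^{|\alpha|}\alpha\,\Delta\beta\bigr),
\]
where $|\alpha|$ is the degree. In particular $\Delta$ is a derivation of the bracket. The operator $\delta=[v,\cdot\,]_S=\p_\theta$ on $\hT$ raises the weight by one, has square zero, and anticommutes with $\Delta$.

\begin{defi}
Put $P=\bigoplus_{k\geq0}\hT_k$ and $K=\ker(\Delta\colon P\to P)$.
\end{defi}

The properties just listed show that $(P[u],\delta+u\Delta)$ is a dgla containing $(T[u],u\dv)$ and $(K,\delta)$ as sub-dglas. Explicitly, $P_k=v^kT\oplus\theta v^{k+1}T$.

\begin{lemma}
\label{lem:K}
For $k\geq0$ the operator $\Delta$ is exact on $P_k$, and
\begin{equation}
\label{eq:K}
K_k=\Bigl\{v^k\alpha+\tfrac{1}{k+1}\,\theta v^{k+1}\dv\alpha \Bigm| \alpha\in T\Bigr\}.
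\end{equation}
In particular $P_k=K_k\oplus\theta v^{k+1}T$.
\end{lemma}
\begin{proof}
For $\alpha,\beta\in T$ we have
\[
\Delta(v^k\alpha+\theta v^{k+1}\beta)=v^k\bigl(\dv\alpha-(k+1)\beta\bigr)-\theta v^{k+1}\dv\beta .
\]
This vanishes exactly when $\beta=\dv\alpha/(k+1)$. The element displayed in \eqref{eq:K} is $\Delta$ of $-\theta v^{k+1}\alpha/(k+1)$.
\end{proof}

\subsection{Polydifferential operators}
The polydifferential operators $\hA^{\otimes n}\to\hA$ form the space
\[
\hD^n=D^n\otimes\Hom(\R[\theta]^{\otimes n},\R[\theta]).
\]
For $\phi\in\hD^p_k$ and $\psi\in\hD^q_l$ the Gerstenhaber bracket is given by
\begin{align*}
\phi\{\psi\}&=\sum_{i=1}^p(-1)^{(i-1)(q-1)}\,\phi\circ(1^{\otimes (i-1)}\otimes\psi\otimes1^{\otimes (p-i)}),\\
[\phi,\psi]_G&=(-1)^{(p-1)l}\bigl(\phi\{\psi\}-(-1)^{(p-1)(q-1)+kl}\,\psi\{\phi\}\bigr).
\end{align*}
This is the usual formula with the Koszul rule for weights, times a prefactor that converts the bigrading into a single grading. The product $\mu$ of $\hA$ and the derivation $\p_\theta$ give anticommuting differentials $d_H=[\mu,\cdot\,]_G$ and $\delta=[\p_\theta,\cdot\,]_G$. Explicitly,
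\begin{equation}
\label{eq:delta}
\delta\phi=\p_\theta\circ\phi-(-1)^k\,\phi\circ\sum_i\p_\theta^{(i)},
\end{equation}
where a superscript $(i)$ means that an operator acts on the $i$-th tensor factor. We regard $D$ as a sub-dgla of $\hD_0$ by extending operators $\R[\theta]$-multilinearly. It is killed by $\delta$.

\subsection{Cyclic cochains}
For compactly supported elements of $\hA$ put $\tr(f+\theta g)=\int_M g\,\omega$. This functional has weight $1$, and $\tr\circ\,\p_\theta=0$. To $\phi\in\hD^n_k$ we attach the functional
\[
\fun{\phi}(a_0,\dots,a_n)=\tr\bigl(a_0\,\phi(a_1,\dots,a_n)\bigr)
\]
of weight $k+1$. It determines $\phi$, since the pairing $\tr(a_0a_1)$ is nondegenerate. On functionals of $n+1$ arguments set
\[
(\sigma F)(a_0,\dots,a_n)=(-1)^nF(a_1,\dots,a_n,a_0),\qquad N=1+\sigma+\dots+\sigma^n .
\]
Integrating by parts in $x$ and $\theta$ removes all derivatives from $a_0$. Hence $\sigma\fun{\phi}=\fun{\sigma\phi}$ for a unique $\sigma\phi\in\hD^n_k$, whose coefficients are differential expressions in those of $\phi$. On $D\subset\hD_0$ this is the operator $\sigma$ of the introduction, because $\R[\theta]$ is graded commutative.

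\begin{defi}
Put $C=\bigoplus_{k\geq0}(\hD_k)^\sigma$.
\end{defi}

\begin{lemma}
\label{lem:C}
The operator $\delta$ commutes with $\sigma$, and $C$ is closed under $d_H$, $\delta$ and the bracket.
\end{lemma}
\begin{proof}
By \eqref{eq:delta} and $\tr\circ\,\p_\theta=0$ we have $\fun{\delta\phi}=-(-1)^k\fun{\phi}\circ\sum_{i=0}^n\p_\theta^{(i)}$. This proves the claims about $\delta$.

The computation for the bracket is the usual one. Let $\phi,\psi$ be cyclic, of arities $p,q$. After multiplying them by auxiliary graded scalars, we may treat them as having weight zero. Put $n=p+q-1$ and
\[
G(a_0,\dots,a_n)=\tr\bigl(\psi(a_0,\dots,a_{q-1})\,\phi(a_q,\dots,a_n)\bigr).
\]
By cyclicity of $\phi$, the $i$-th term of $\fun{\phi\{\psi\}}$ is $(-1)^{q-1}\sigma^iG$. By cyclicity of $\psi$, the $j$-th term of $\fun{\psi\{\phi\}}$ is $(-1)^{p-1+pq}\sigma^{p+j}G$. Hence $\fun{[\phi,\psi]_G}=(-1)^{q-1}NG$, which is invariant. This also covers $d_H$, since $\mu$ is cyclic.
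\end{proof}

Thus $(C,d_H+\delta)$ is a dgla containing $(D^\sigma,d_H)$.

\section{The Three Inclusions}
\label{sec:incl}
A filtered chain map that is a quasi-isomorphism on the associated graded complexes is a quasi-isomorphism, provided the filtrations are finite in each degree. This proviso holds for all filtrations in this paper, since the arities, weights, powers of $u$ and form degrees in the filtered complexes are nonnegative.

\begin{proof}[Proof of Proposition \ref{prop:incl}]
(1) \emph{The inclusion $T[u]\subset P[u]$.} Filter by the power of $u$, so that only $\delta$ survives. It maps $\theta v^{k+1}T$ isomorphically onto $v^{k+1}T$ for each $k\geq0$. Hence $H(P[u],\delta)=T[u]$.

(2) \emph{The inclusion $K\subset P[u]$.} Filter by the weight, so that only $u\Delta$ survives. By Lemma \ref{lem:K} the operator $\Delta$ is exact on $P$. Hence $H(P[u],u\Delta)=K$.

(3) \emph{The inclusion $D^\sigma\subset C$.} Filter by the arity, so that only $\delta$ survives. Formula \eqref{eq:delta} gives
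\[
\delta(\theta\phi)+\theta\,\delta\phi=\phi\qquad(\phi\in\hD^n),
\]
so $(\hD^n,\delta)$ is exact. The lowest weight occurring in $\hD^n$ is $-1$. An operator of that weight maps $A^{\otimes n}$ to $\theta A$ and kills all tensors containing $\theta$. So $\hD^n_{-1}=\theta D^n$, and $\delta$ maps this space onto $D^n$. Therefore
\[
0\to D^n\to\hD^n_0\xrightarrow{\ \delta\ }\hD^n_1\xrightarrow{\ \delta\ }\cdots
\]
is exact. By Lemma \ref{lem:C} it is a sequence of real representations of $\mathbb Z/(n+1)$, so it stays exact on invariants. Hence $H(C,\delta)=D^\sigma$.
\end{proof}

\begin{rem}
Sending $k!\,u^k\alpha$ to the element in \eqref{eq:K} is an isomorphism of complexes $T[u]\cong K$. So $v$ plays the role of $u$, and $\delta$ that of $u\dv$. This isomorphism does not preserve brackets, which is why $P[u]$ appears in \eqref{eq:chain}.
\end{rem}

\section{Kontsevich's Morphism}
\label{sec:kont}
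\subsection{$L_\infty$-morphisms}
We use two standard facts; see \cite[Section 4]{K} and \cite{Do}. First, an $L_\infty$-quasi-isomorphism of dglas over $\R$ has an $L_\infty$-quasi-inverse. So a zigzag of quasi-isomorphisms yields a direct one.

Second, morphisms can be twisted. Let $\cU$ be an $L_\infty$-morphism of dglas and $Z$ a Maurer--Cartan element of its source. Assume that the sums
\begin{equation}
\label{eq:twist}
\begin{split}
Z'&=\sum_{j\geq1}\frac1{j!}\,\cU_j(Z,\dots,Z),\\
\cU^Z_m(\gamma_1,\dots,\gamma_m)&=\sum_{j\geq0}\frac1{j!}\,\cU_{j+m}(Z,\dots,Z,\gamma_1,\dots,\gamma_m)
\end{split}
\end{equation}
are finite. Then $Z'$ is a Maurer--Cartan element, and $\cU^Z$ is an $L_\infty$-morphism once $[Z,\cdot\,]$ and $[Z',\cdot\,]$ are added to the two differentials.

\subsection{The formula}
Until the end of Section \ref{sec:local} let $M=\R^d$ with constant $\omega$. For $m\geq1$ and $n\geq0$, consider distinct points $z_1,\dots,z_m$ in the open unit disk and distinct points $z_{\bar0},\dots,z_{\bar n}$ in counterclockwise order on its boundary. Let $\Conf_{m,n}$ be the oriented manifold of such configurations modulo $PSL_2(\R)$. Moving $z_{\bar0}$ to infinity identifies it with Kontsevich's configuration space in the upper half plane.

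Let $i\in\{1,\dots,m\}$, and let $j,l$ be labels different from $i$. Let $\alpha_i(j,l)$ be $\frac1{2\pi}$ times the differential of the angle at $z_i$ from the hyperbolic geodesic towards $z_l$ to the one towards $z_j$. Angles add, so
\begin{equation}
\label{eq:add}
\alpha_i(l,l)=0,\qquad \alpha_i(j,\bar0)=\alpha_i(j,\bar1)+\alpha_i(\bar1,\bar0).
\end{equation}

On a tensor product of copies of $\hT$ indexed by the labels, define
\[
\tau_{ij}=\sum_{r=1}^d\p_{x^r}^{(j)}\p_{\xi_r}^{(i)}-\p_\theta^{(j)}\p_v^{(i)} .
\]
These are odd operators with constant coefficients, so any two of them anticommute. Note that $\tau_{ii}=\Delta^{(i)}$. Let $\mm$ be the map to $\hA$ that multiplies all factors and then sets $\xi_r=v=0$. Kontsevich's morphism is
\begin{multline}
\label{eq:U}
\cU_m(\gamma_1,\dots,\gamma_m)(a_1,\dots,a_n)=\\
\pm\int_{\Conf_{m,n}}\mm\,\exp\Bigl(\sum_{i=1}^m\ \sum_{j\neq i,\bar0}\alpha_i(j,\bar0)\,\tau_{ij}\Bigr)
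(\gamma_1\otimes\dots\otimes\gamma_m\otimes a_1\otimes\dots\otimes a_n).
\end{multline}
Here $\gamma_i\in\hT$ has label $i$ and $a_j\in\hA$ has label $\bar j$. One-forms anticommute with the $\tau_{ij}$ and are moved to the left before integration. Expanding the exponential gives the familiar sum over graphs without tadpoles. The overall sign depends only on $m$, $n$ and the degrees of the $\gamma_i$, and its value will not matter.

The operator $\cU_m(\gamma_1,\dots,\gamma_m)$ has weight $\sum k_i$ and arity $\sum n_i-2m+2$ for $\gamma_i\in\hT^{n_i}_{k_i}$.

\begin{thm}[{\cite[Sections 6 and 7]{K}; graded case \cite[Appendix]{CF}}]
\label{thm:input}
Let $A=C^\infty(\R^d)$ or $A=\R[[x^1,\dots,x^d]]$. The integrals \eqref{eq:U} converge absolutely and define a $GL_d$-equivariant $L_\infty$-morphism $(\hT,0)\to(\hD,d_H)$ with the following properties.
\begin{enumerate}
\item[(a)] $\cU_1$ is the HKR map. It is a quasi-isomorphism, and it sends a vector field to the corresponding derivation.
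\item[(b)] For $m\geq2$, $\cU_m$ vanishes if all its arguments are vector fields.
\item[(c)] For $m\geq2$, $\cU_m$ vanishes if one argument is a linear vector field in $\mathfrak{gl}_d$.
\end{enumerate}
\end{thm}

Properties (b) and (c) come from the vanishing of the integrals of individual graphs \cite[Section 7.3]{K}, so the grading plays no role in them.

\begin{rem}
\label{rem:hkr}
Both $\cU_1$ and $d_H$ are $A$-linear. In each weight the cone of $\cU_1$ is therefore $A\otimes V$, where $V$ is the subcomplex of elements whose coefficients do not depend on $x$. By (a), $V$ is exact. It is a sum of finite-dimensional tensor representations of $GL_d$, so it has an equivariant contracting homotopy. Hence the cone of $\cU_1$ has an $A$-linear $GL_d$-equivariant contracting homotopy. This also shows that the smooth case of Theorem \ref{thm:input} follows from the formal one, since the identities can be checked on Taylor series.
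\end{rem}

\section{The Proof of Theorem \ref{thm:local}}
\label{sec:local}
We check that $\cU$ maps $K$ to $C$, that it respects $\delta$, and that its linear part is a quasi-isomorphism.

\subsection{The values are cyclic}
\label{sec:cyclic}
\begin{prop}
\label{prop:cyclic}
If $\gamma_1,\dots,\gamma_m\in K$, then $\cU_m(\gamma_1,\dots,\gamma_m)\in C$.
\end{prop}
\begin{proof}
The weight is nonnegative, so it remains to prove $\sigma$-invariance in arity $n\geq1$. Take compactly supported $a_0,\dots,a_n$ and put
\[
w=\gamma_1\otimes\dots\otimes\gamma_m\otimes a_0\otimes\dots\otimes a_n .
\]
For $l=\bar0,\bar1$ define
\[
\Phi_l=\sum_{i=1}^m\sum_{j\neq i}\alpha_i(j,l)\,\tau_{ij},\qquad
I_l(a_0,\dots,a_n)=\int_{\Conf_{m,n}}\tr\mm\,e^{\Phi_l}w ,
\]
where $j$ now runs over all labels other than $i$. Since $\alpha_i(\bar0,\bar0)=0$, the operator $\Phi_{\bar0}$ does not differentiate $a_0$. Thus $I_{\bar0}=\pm\fun{\cU_m(\gamma_1,\dots,\gamma_m)}$. Cyclic relabelling of the $n+1$ boundary points is a diffeomorphism of $\Conf_{m,n}$ that multiplies the orientation by $(-1)^n$. As $\mm$ is graded symmetric, this gives
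\[
I_{\bar1}(a_0,\dots,a_n)=(-1)^nI_{\bar0}(a_1,\dots,a_n,a_0).
\]
So it suffices to show that $I_{\bar0}=I_{\bar1}$.

By \eqref{eq:add},
\[
\Phi_{\bar0}-\Phi_{\bar1}=\sum_{i=1}^m\alpha_i(\bar1,\bar0)\,\rho_i,\qquad\text{where }\ \rho_i=\sum_{j\neq i}\tau_{ij}.
\]
Hence $e^{\Phi_{\bar0}}-e^{\Phi_{\bar1}}$ is a sum of differential forms times operators $\rho_iX$, with $X$ a monomial in the $\tau$'s. The Leibniz rule gives
\[
\mm\circ(\rho_i+\tau_{ii})=\sum_r\p_{x^r}\circ\mm\circ\p_{\xi_r}^{(i)}-\p_\theta\circ\mm\circ\p_v^{(i)},
\]
and $\tr$ kills the right hand side. Moreover $\tau_{ii}Xw=\pm X\tau_{ii}w=0$, because $\Delta\gamma_i=0$. Therefore $\tr\mm\,\rho_iXw=0$, and the integrands of $I_{\bar0}$ and $I_{\bar1}$ coincide.
\end{proof}

\subsection{The differential $\delta$ is respected}
We claim that $\cU_m(v,\gamma_2,\dots,\gamma_m)=0$ for $m\geq2$. Since $v$ is a constant vector field, a nonzero term of \eqref{eq:U} contains no factor $\tau_{i1}$ and exactly one factor $\tau_{1j}$. Use $PSL_2(\R)$ to fix $z_2$ and $z_{\bar0}$. Then only one of the one-forms in this term involves the two real coordinates of $z_1$, so the term has no component of top degree. This proves the claim.

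Twisting by the Maurer--Cartan element $Z=v$ therefore gives $Z'=\p_\theta$ and $\cU^Z=\cU$ in \eqref{eq:twist}. So $\cU$ is also an $L_\infty$-morphism $(\hT,\delta)\to(\hD,d_H+\delta)$. By Proposition \ref{prop:cyclic} it restricts to an $L_\infty$-morphism $(K,\delta)\to(C,d_H+\delta)$.

\subsection{The linear part is a quasi-isomorphism}
In weight $k\geq0$ the cyclic complex is a direct summand of the Hochschild complex. This is what allows us to work with the ordinary HKR theorem.

\begin{lemma}
\label{lem:R}
Let $(M,\omega)$ be arbitrary and $k\geq0$. For $\phi\in\hD_k$, let $E\phi$ be obtained by setting $\theta=0$ in the output of $\phi$. Then
\[
R=\tfrac1{k+1}\,NE\colon\hD_k\to C_k
\]
commutes with $d_H$ and is the identity on $C_k$.
\end{lemma}
\begin{proof}
Let $\epsilon=\theta\p_\theta$. It is a derivation of weight zero with $\tr\circ\,\epsilon=\tr$, and $E\phi=(1-\epsilon)\circ\phi$. In terms of $F=\fun{\phi}$ we therefore have
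\[
(EF)(a_0,\dots,a_n)=F(\epsilon a_0,a_1,\dots,a_n).
\]
If $F$ is cyclic, then $NEF=F\circ\sum_{i=0}^n\epsilon^{(i)}$. The operator $\sum_i\epsilon^{(i)}$ counts the $\theta$'s in a tensor, and $F$ vanishes unless there are exactly $k+1$ of them. Hence $RF=F$.

Next, $\fun{d_H\phi}=(-1)^{n+k-1}b\fun{\phi}$ for $\phi\in\hD^n_k$, where
\begin{align*}
(b'F)(a_0,\dots,a_{n+1})&=\sum_{i=0}^n(-1)^iF(a_0,\dots,a_ia_{i+1},\dots,a_{n+1}),\\
(bF)(a_0,\dots,a_{n+1})&=(b'F)(a_0,\dots,a_{n+1})+(-1)^{n+1}F(a_{n+1}a_0,a_1,\dots,a_n).
\end{align*}
These operators satisfy the elementary identity $bN=Nb'$ \cite[Lemma 2.1.1]{L}. Since $\epsilon$ is a derivation, the value of $b'EF-EbF$ on $(a_0,\dots,a_{n+1})$ is
\[
F(a_0\,\epsilon(a_1),a_2,\dots,a_{n+1})-(-1)^{n+1}F(a_{n+1}\,\epsilon(a_0),a_1,\dots,a_n).
\]
This is $(1-\sigma^{-1})G$, where $G$ is the first summand, so $N$ kills it. Thus $bNE=Nb'E=NEb$.
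\end{proof}

Let $\pi\colon P_k\to K_k$ be the projection along $\theta v^{k+1}T$ given by Lemma \ref{lem:K}. Then
\begin{equation}
\label{eq:retract}
R\circ\cU_1=\cU_1\circ\pi\quad\text{on }P_k .
\end{equation}
Indeed, on $K_k$ both sides equal $\cU_1$, by Proposition \ref{prop:cyclic} and Lemma \ref{lem:R}. On $\theta v^{k+1}T$ both vanish, because $\cU_1$ sends a multiple of $\theta$ to a cochain with values in $\theta A$.

So $\cU_1\colon(K_k,0)\to(C_k,d_H)$ is a retract of the chain map $\cU_1\colon(P_k,0)\to(\hD_k,d_H)$. The latter is a quasi-isomorphism by Theorem \ref{thm:input}(a), hence so is the former. Filtering by the weight, we conclude that $\cU_1\colon(K,\delta)\to(C,d_H+\delta)$ is a quasi-isomorphism. This proves Theorem \ref{thm:local}. \qed

\section{Globalization}
\label{sec:global}
Let $(M,\omega)$ be arbitrary again. By Proposition \ref{prop:incl} it remains to connect $K$ to $C$. We assume $d\geq1$, since for $d=0$ Theorem \ref{thm:local} applies at each point.

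\subsection{Resolution by jets}
In coordinates where $\omega$ is constant, every operation used so far is a universal differential expression in the coefficients of its arguments. So it makes sense over $\R[[y^1,\dots,y^d]]$, and we mark the resulting spaces by the subscript ``for''. Each element of $P_{\rm for}$, $K_{\rm for}$, $\hD_{\rm for}$ or $C_{\rm for}$ is the Taylor series of an element of the corresponding space on $\R^d$. This follows from Borel's lemma, combined with \eqref{eq:K} for $K$ and with averaging for $C$. Hence all identities above hold for formal series. In particular $\cU$ is an $L_\infty$-morphism $(K_{\rm for},\delta)\to(C_{\rm for},d_H+\delta)$, and \eqref{eq:retract} remains valid.

For $B=P,K,\hD$ or $C$, let $JB$ be the bundle over $M$ of infinite jets of elements of $B$. It has a canonical flat connection $\nabla$, for which the jets of elements of $B$ are horizontal. Differential operations act fibrewise on jets and are compatible with $\nabla$. We obtain dglas
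\[
(\Omega(M,JK),\nabla+\delta)\qquad\text{and}\qquad(\Omega(M,JC),\nabla+d_H+\delta).
\]
As on $M$ itself, we take direct sums over arities and weights, and operators of finite order.

\begin{lemma}
\label{lem:jets}
The jet maps $K\to\Omega(M,JK)$ and $C\to\Omega(M,JC)$ are quasi-isomorphisms of dglas.
\end{lemma}
\begin{proof}
Filter by arity plus weight, so that only $\nabla$ survives. For a vector bundle $W$, the Spencer sequence
\[
0\to\Gamma(W)\to\Omega^0(M,J^\infty W)\xrightarrow{\ \nabla\ }\Omega^1(M,J^\infty W)\xrightarrow{\ \nabla\ }\cdots
\]
is exact. This is the formal Poincar\'e lemma: for the complete filtration by order of vanishing, the leading part of $\nabla$ is the Koszul differential $-\sum_r\dd x^r\,\p/\p y^r$ (compare \cite{Do}). The sequence is natural with respect to differential operators.

By \eqref{eq:K}, the space $K_k$ is isomorphic to $T$ through differential operators in both directions. The space $\hD^n_k$ is an increasing union of spaces of sections of vector bundles, and $C^n_k$ is the image of the differential projector $N/(n+1)$ on it. So the sequence is exact for $K_k$ and for $C^n_k$.
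\end{proof}

\subsection{Volume preserving charts}
\begin{lemma}
\label{lem:charts}
There is a smooth family of germs of diffeomorphisms $\varphi_x\colon(T_xM,0)\to(M,x)$, $x\in M$, such that $\varphi_x^*\omega$ is the constant form $\omega_x$.
\end{lemma}
\begin{proof}
Choose a Riemannian metric and write $\exp_x^*\omega=f_x(y)\,\omega_x$, so that $f_x(0)=1$. Put
\[
h_x(y)=\lambda_x(y)\,y,\qquad \lambda_x(y)=\Bigl(d\int_0^1f_x(ty)\,t^{d-1}\,\dd t\Bigr)^{1/d}.
\]
The Jacobian determinant of $h_x$ is
\[
\Bigl(1+\frac1d\sum_r y^r\p_{y^r}\Bigr)\lambda_x^d=\int_0^1\frac{\p}{\p t}\bigl(t^df_x(ty)\bigr)\,\dd t=f_x(y).
\]
Hence $\varphi_x=\exp_x\circ\,h_x^{-1}$ has the required property.
\end{proof}

Over an open set $O\subset M$, choose a frame of $TM$ of volume one, so that $\varphi_x$ becomes a germ on $\R^d$. Pull-back by $\varphi_x$ identifies $\Omega(O,JB)$ with $\Omega(O,B_{\rm for})$. It respects all our operations, because it preserves the volume form. Let
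\[
Q=-(\p_y\varphi)^{-1}\,\dd_x\varphi ,
\]
viewed as a one-form on $O$ with values in formal vector fields in $y$. By the chain rule, $\dd_x(\varphi_x^*s)=-L_Q(\varphi_x^*s)$ for every tensor field or polydifferential operator $s$ on $M$. Thus $\nabla=\dd_x+[Q,\cdot\,]$, and flatness means $\dd_xQ+\frac12[Q,Q]=0$. Taking $s=\omega$ shows that $\dv Q=0$. Since $Q$ involves neither $\theta$ nor $v$, it is a Maurer--Cartan element of $(\Omega(O,K_{\rm for}),\dd_x+\delta)$.

A change of frame $g\colon O\to SL_d$ replaces $Q$ by $g^*Q-(g^{-1}\dd g\,y)\cdot\p_y$. The last term is a one-form with values in linear vector fields.

\subsection{Proof of Theorem \ref{thm:cyc}}
Extend $\cU\colon K_{\rm for}\to C_{\rm for}$ multilinearly over $\Omega(O)$ and twist it by $Q$. The sums \eqref{eq:twist} are finite because $Q$ is a one-form, and $Q'=Q$ by Theorem \ref{thm:input}(a),(b). We obtain an $L_\infty$-morphism
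\[
\cU^Q\colon(\Omega(O,JK),\nabla+\delta)\longrightarrow(\Omega(O,JC),\nabla+d_H+\delta).
\]
By equivariance and Theorem \ref{thm:input}(c), it does not depend on the frame. So it is defined over all of $M$.

Filter both sides by form degree plus weight. On the associated graded complexes, $\cU^Q_1$ becomes the fibrewise map
\[
\cU_1\colon(\Omega^p(M,JK_k),0)\longrightarrow(\Omega^p(M,JC_k),d_H).
\]
The operators $\pi$ and $R$ are defined globally and act on jets. By \eqref{eq:retract} they exhibit this map as a retract of
\[
\cU_1\colon(\Omega^p(M,JP_k),0)\longrightarrow(\Omega^p(M,J\hD_k),d_H).
\]
The cone of the latter is contracted by the equivariant homotopy of Remark \ref{rem:hkr}, applied in each fibre. Hence $\cU^Q$ is an $L_\infty$-quasi-isomorphism.

With Proposition \ref{prop:incl} and Lemma \ref{lem:jets} we now have the quasi-isomorphisms
\[
T[u]\to P[u]\leftarrow K\to\Omega(M,JK)\xrightarrow{\ \cU^Q\ }\Omega(M,JC)\leftarrow C\leftarrow D^\sigma .
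\]
Replacing the arrows that point left by $L_\infty$-quasi-inverses and composing gives an $L_\infty$-quasi-isomorphism $T[u]\to D^\sigma$. \qed

\end{document}
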